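# The hereditary Baire property and scatteredness under linear equivalence of function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupski and Kucharski proved that the hereditary Baire property is $A$-invariant among first-countable perfect spaces. We prove that both the hereditary Baire property and scatteredness are $l$-invariant in a class that contains all Fréchet–Urysohn spaces, all $q$-spaces and all pseudocompact spaces. More precisely, we determine exactly when a space $l$-equivalent to a hereditarily Baire (or scattered) space has the same property. Neither property is even $M$-invariant among countable sequential spaces: the ordinal $\omega^2$ is $M$-equivalent to a countable sequential space without isolated points. This settles both problems stated by Krupski and Kucharski, one of which is due to Arhangel'skii. For spaces of bounded functions, both properties are linear-topological invariants of all Tychonoff spaces, which answers a question of Baars.

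## 1. Introduction

All spaces are Tychonoff. We write $C_p(X)$ and $C_p^*(X)$ for the spaces of continuous and of bounded continuous real functions on $X$, with the pointwise topology.

Spaces $X$ and $Y$ are *$l$-equivalent* if $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic. They are *$M$-equivalent* (*$A$-equivalent*) if their free (free Abelian) topological groups are topologically isomorphic. It is well known that
$$M\text{-equivalence}\ \Rightarrow\ A\text{-equivalence}\ \Rightarrow\ l\text{-equivalence}.$$

A space is *hereditarily Baire* if all its closed subspaces are Baire. It is *crowded* if it has no isolated points, and *scattered* if it has no nonempty crowded subspace. Scattered spaces are hereditarily Baire, since each of their subspaces has a dense set of isolated points.

Krupski and Kucharski [KK] state two open problems.

**Problem 1.** Is the hereditary Baire property $l$-invariant? Is it $M$-invariant or $A$-invariant? What happens for metrizable spaces?

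**Problem 2.** Is scatteredness $l$-invariant? Is it $M$-invariant or $A$-invariant?

For $M$-equivalence, Problem 2 was posed by Arhangel'skii in the 1980s (see [KK], [O]).

### Previous results

- The hereditary Baire property is $A$-invariant among first-countable spaces in which closed sets are $G_\delta$ [KK, Theorem 1.3]. Its $l$-invariance was open even for metrizable spaces. Complete metrizability is $l$-invariant among metrizable spaces, by Baars, de Groot and Pelant [BGP].
- Scatteredness is $l$-invariant among first-countable paracompact spaces (Baars [B1]). It is $A$-invariant among spaces whose nonempty closed subspaces all have $W$-points [KK].
- For metrizable $X$ and $Y$, scatteredness passes from $X$ to $Y$ under continuous linear surjections $C_p(X)\to C_p(Y)$ (Kąkol and Leiderman [KL]) and $C_p^*(X)\to C_p^*(Y)$ (Eysen, Leiderman and Valov [ELV]).
- Baars [B2, B3] had proved the latter result for linear homeomorphisms. He asked whether his result extends to first-countable paracompact spaces ([B3, Question 4.8]; see [ELV, Section 4]).
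- For arbitrary spaces, continuous linear surjections preserve the weaker property of being a countable union of closed scattered sets [KK]. Leiderman and Valov [LV] extended this to densely defined operators.

### New results

A set $B\subseteq Y$ is *bounded* in $Y$ if every $g\in C(Y)$ is bounded on $B$.

A point $p$ is a *$q$-point* if it has neighborhoods $O_n$ such that every sequence with $y_n\in O_n$ has a cluster point. A *$q$-space* is a space consisting of $q$-points.

A point $p$ is a *$W$-point* [G] if Player I has a winning strategy in the following game. In round $n$, Player I chooses an open neighborhood of $p$ and Player II chooses a point $y_n$ in it. Player I wins if $y_n\to p$.

**Definition.** A space $Y$ is *admissible* if each nonempty closed subspace $F$ satisfies at least one of the following conditions:

- (a) $F$ is Fréchet–Urysohn;
- (b) the space $F$ has a $W$-point;
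- (c) the space $F$ has a $q$-point;
- (d) some nonempty relatively open subset of $F$ is bounded in $Y$.

All Fréchet–Urysohn spaces are admissible, and hence so are all first-countable and all metrizable spaces. All $q$-spaces and all pseudocompact spaces are admissible too.

**Definition.** A space $Y$ is *tame* if the following holds. Whenever $h:Y\to[0,\infty)$ is lower semicontinuous and is bounded on every bounded subset of $Y$, each nonempty closed $F\subseteq Y$ has a nonempty relatively open subset on which $h$ is bounded.

A topological vector space $E'$ is a *factor* of $E$ if there are continuous linear maps $T:E\to E'$ and $S:E'\to E$ with $TS=\mathrm{id}$. This holds in particular if $E$ and $E'$ are linearly homeomorphic.

**Theorem A.** *Let $X$ be hereditarily Baire (respectively, scattered), and let $C_p(Y)$ be a factor of $C_p(X)$. Then $Y$ is hereditarily Baire (respectively, scattered) if and only if $Y$ is tame. Moreover, every admissible space is tame.*

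**Corollary.** *The hereditary Baire property and scatteredness are $l$-invariant among admissible spaces. In particular, they are $l$-invariant among metrizable, first-countable and Fréchet–Urysohn spaces.*

Compared with [KK, Theorem 1.3], Theorem A replaces $A$-equivalence by a one-sided form of $l$-equivalence. It removes all additional assumptions on $X$, and replaces those on $Y$ by a necessary and sufficient condition.

In the Corollary, "Fréchet–Urysohn" cannot be weakened to "sequential".

**Theorem B.** *The ordinal space $\omega^2\cong\omega\times(\omega+1)$ is $M$-equivalent to the Arhangel'skii–Franklin space $S_\omega$, which is countable, sequential and crowded. Consequently, neither scatteredness nor the hereditary Baire property is $M$-invariant, $A$-invariant or $l$-invariant.*

Theorems A and B answer all parts of Problems 1 and 2. For scatteredness, surjections suffice.

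**Theorem C.** *Suppose there is a continuous linear surjection $C_p(X)\to C_p(Y)$. If $X$ is scattered and $Y$ is admissible, then $Y$ is scattered.*

For bounded functions no assumption on $Y$ is needed. This answers Baars's question affirmatively, for all Tychonoff spaces.

**Theorem D.** *Let $X$ and $Y$ be arbitrary spaces.*

1. *If $X$ is hereditarily Baire and $C_p^*(Y)$ is a factor of $C_p^*(X)$, then $Y$ is hereditarily Baire.*
2. *If $X$ is scattered and there is a continuous linear surjection $C_p^*(X)\to C_p^*(Y)$, then $Y$ is scattered.*

### Method and sources

The proofs in [KK] rest on a local bound for the *number of points* in a support. Such a bound is available for group isomorphisms, but not for linear maps. We use bounds on *norms* instead, together with a concentration principle (Lemma 3).

That principle is in the spirit of the fragmentability theorems for sets of measures of Namioka [N] and Ribarska [R]. Tameness is a hereditary negation of Banakh's property (B), with bounded sets in place of compact sets. Case (a) of Lemma 6 refines the known argument that Fréchet–Urysohn spaces fail property (B); see [KKM, Theorem 3.6]. Theorem B iterates infinitely often a change of free basis of the kind used by Graev and by Okunev [O].

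## 2. Kernels

Let $L(X)$ be the space of finitely supported functions $\mu:X\to\mathbb R$. For $f\in C(X)$ and $A\subseteq X$ put
$$\langle\mu,f\rangle=\sum_x\mu(x)f(x),\qquad |\mu|(A)=\sum_{x\in A}|\mu(x)|,\qquad \|\mu\|=|\mu|(X).$$
Write $\operatorname{supp}\mu=\{x:\mu(x)\ne0\}$, and let $\delta_x$ be the unit mass at $x$. By complete regularity, for open $U\subseteq X$,
$$|\mu|(U)=\sup\{\langle\mu,f\rangle: f\in C(X),\ |f|\le1,\ f=0\text{ on }X\setminus U\}.\tag{1}$$
In particular, $\|\mu\|$ is the norm of $\mu$ as a functional on the Banach space $C^*(X)$.

A *kernel from $Y$ to $X$* is a family $(\mu_y)_{y\in Y}$ in $L(X)$ such that $y\mapsto\langle\mu_y,f\rangle$ is continuous for every $f\in C^*(X)$. The restriction of a kernel to a subspace of $Y$ is a kernel.

A continuous linear functional on $C_p(X)$ or $C_p^*(X)$ is a finite linear combination of evaluations. Hence every continuous linear map $T:C_p(X)\to C_p(Y)$ or $T:C_p^*(X)\to C_p^*(Y)$ has the form
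$$Tf(y)=\langle\mu_y,f\rangle$$
for a kernel $(\mu_y)$. We say that this kernel *represents* $T$.

The next two lemmas are standard; Lemma 2(ii) goes back to Arhangel'skii [A]. We include their proofs.

**Lemma 1.** *If $(\mu_y)$ is a kernel from $Y$ to $X$ and $U\subseteq X$ is open, then the functions $y\mapsto|\mu_y|(U)$ and $y\mapsto\#(U\cap\operatorname{supp}\mu_y)$ are lower semicontinuous.*

*Proof.* By (1), the first function is a supremum of continuous functions.

Suppose $U\cap\operatorname{supp}\mu_y$ has $k$ points. Choose pairwise disjoint open neighborhoods $U_1,\dots,U_k\subseteq U$ of these points. The set $\{z:|\mu_z|(U_i)>0\text{ for all }i\le k\}$ is an open neighborhood of $y$, and the second function is at least $k$ on it. ∎

**Lemma 2.** *Let $\mathcal A\subseteq L(X)$.*

(i) *If $\sup_{\mu\in\mathcal A}|\langle\mu,f\rangle|<\infty$ for every $f\in C^*(X)$, then $\sup_{\mu\in\mathcal A}\|\mu\|<\infty$.*

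(ii) *If $\sup_{\mu\in\mathcal A}|\langle\mu,f\rangle|<\infty$ for every $f\in C(X)$, then $\bigcup_{\mu\in\mathcal A}\operatorname{supp}\mu$ is bounded in $X$.*

*Proof.* Part (i) is the Banach–Steinhaus theorem.

For (ii), suppose that a continuous function $u\ge0$ is unbounded on the union. Recursively choose numbers $t_n\ge n$, elements $\mu_n\in\mathcal A$ and points $x_n\in\operatorname{supp}\mu_n$ such that $u\le t_n$ on $\bigcup_{k<n}\operatorname{supp}\mu_k$ and $u(x_n)>t_n$. Choose $f_n\in C(X)$ with $f_n(x_n)=1$ that vanishes on the closed set
$$\{u\le t_n\}\cup(\operatorname{supp}\mu_n\setminus\{x_n\}).$$

The sets $\{u>t_n\}$ form a locally finite family. So $f=\sum_nc_nf_n$ is continuous for any scalars $c_n$, and
$$\langle\mu_n,f\rangle=c_n\mu_n(x_n)+\sum_{k<n}c_k\langle\mu_n,f_k\rangle .$$
We can choose the $c_n$ recursively so that $\langle\mu_n,f\rangle=n$ for all $n$. This contradicts the hypothesis. ∎

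If $(\mu_y)$ represents $T:C_p(X)\to C_p(Y)$ and $B$ is bounded in $Y$, then each $Tf$ is bounded on $B$. Lemma 2 then gives
$$\sup_{y\in B}\|\mu_y\|<\infty,\qquad\text{and}\qquad\bigcup_{y\in B}\operatorname{supp}\mu_y\ \text{ is bounded in }X.\tag{2}$$
If $(\mu_y)$ represents $T:C_p^*(X)\to C_p^*(Y)$, then Lemma 2(i) gives
$$\sup_{y\in Y}\|\mu_y\|<\infty.\tag{3}$$

## 3. The concentration lemma

An *ideal* on $X$ is a nonempty family of subsets of $X$ that is closed under subsets and finite unions. It may contain $X$. An ideal $\mathcal I$ *fragments* $X$ if every nonempty closed subset of $X$ has a nonempty relatively open subset belonging to $\mathcal I$.

**Lemma 3.** *Let the ideal $\mathcal I$ fragment $X$. Let $(\mu_y)$ be a kernel from a nonempty space $W$ to $X$ with $\sup_{y\in W}\|\mu_y\|<\infty$. Then for every $\varepsilon>0$ there are a nonempty open $V\subseteq W$ and a set $I\in\mathcal I$ such that*
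$$\sup_{y\in V}|\mu_y|(X\setminus I)<\varepsilon .$$

*Proof.* Define an increasing transfinite sequence of open sets $U_\alpha\subseteq X$. Put $U_0=\emptyset$, and take unions at limit ordinals. If $U_\alpha\ne X$, obtain $U_{\alpha+1}$ by adding to $U_\alpha$ a nonempty relatively open subset of $X\setminus U_\alpha$ that belongs to $\mathcal I$. The construction ends with $U_\kappa=X$ for some ordinal $\kappa$.

Call $\alpha\le\kappa$ *good* if there are a nonempty open $V\subseteq W$ and $I\in\mathcal I$ with
$$\eta:=\sup_{y\in V}|\mu_y|\big(X\setminus(U_\alpha\cup I)\big)<\varepsilon .$$
Clearly $\kappa$ is good. Let $\alpha$ be the least good ordinal, with corresponding $V$, $I$ and $\eta$. We must show that $\alpha=0$.

If $\alpha=\beta+1$, then $V$ and $I\cup(U_\alpha\setminus U_\beta)\in\mathcal I$ show that $\beta$ is good. This contradicts minimality.

Suppose $\alpha$ is a nonzero limit ordinal. Put
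$$\delta=\frac{\varepsilon-\eta}{2},\qquad s=\sup_{y\in V}|\mu_y|(U_\alpha)<\infty .$$
Choose $y_0\in V$ with $|\mu_{y_0}|(U_\alpha)>s-\delta$. Since $\mu_{y_0}$ has finite support, there is $\beta<\alpha$ with $|\mu_{y_0}|(U_\beta)>s-\delta$. By Lemma 1, the nonempty set
$$V'=\{y\in V:|\mu_y|(U_\beta)>s-\delta\}$$
is open. For $y\in V'$ we have $|\mu_y|(U_\alpha\setminus U_\beta)<\delta$. Therefore
$$\sup_{y\in V'}|\mu_y|\big(X\setminus(U_\beta\cup I)\big)\le\eta+\delta<\varepsilon .$$
So $\beta$ is good, again contradicting minimality. ∎

## 4. Factors

Let $(\nu_x)$ be a kernel from $X$ to $Y$, and let $F\subseteq Y$ be nonempty and closed. Define an ideal on $X$ by
$$\mathcal I_F=\Big\{A\subseteq X:\ F\cap\bigcup_{x\in A}\operatorname{supp}\nu_x\ \text{ is nowhere dense in }F\Big\}.$$

**Lemma 4.** *The ideal $\mathcal I_F$ fragments $X$ in each of the following cases:*

(i) *$X$ is scattered and $F$ is crowded;*

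(ii) *$X$ is hereditarily Baire and $F$ is meager in itself.*

*Proof.* Let $Z\subseteq X$ be nonempty and closed.

(i) Take an isolated point $x$ of $Z$. Finite subsets of $F$ are nowhere dense in $F$, so $\{x\}\in\mathcal I_F$.

(ii) Write $F=\bigcup_nF_n$, where the sets $F_n$ are increasing, closed and nowhere dense in $F$. Put
$$c(x)=\#(\operatorname{supp}\nu_x\setminus F),\qquad c_n(x)=\#(\operatorname{supp}\nu_x\setminus F_n).$$
These functions are lower semicontinuous by Lemma 1. We have $c_n(x)\ge c(x)$, with equality if and only if $F\cap\operatorname{supp}\nu_x\subseteq F_n$. For each $x$, equality holds for all large $n$, because $\operatorname{supp}\nu_x$ is finite.

The Baire space $Z$ is covered by the closed sets $\{c\le k\}$, $k\in\omega$. So $c$ is bounded on some nonempty relatively open $O_0\subseteq Z$. Let $m$ be the maximum of $c$ on $O_0$. Then $O=\{x\in O_0:c(x)>m-1\}$ is nonempty and open in $Z$, and $c=m$ on $O$.

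The space $O$ is Baire, and it is covered by the relatively closed sets $\{x\in O:c_n(x)\le m\}$. One of these contains a nonempty relatively open set $O'$. For the corresponding $n$ and every $x\in O'$ we have $F\cap\operatorname{supp}\nu_x\subseteq F_n$. Thus $O'\in\mathcal I_F$. ∎

For the rest of this section, let $T:C_p(X)\to C_p(Y)$ and $S:C_p(Y)\to C_p(X)$ be continuous linear maps with $TS=\mathrm{id}$. We also allow $C_p^*$ in place of $C_p$ throughout. Let $(\mu_y)_{y\in Y}$ represent $T$, and let $(\nu_x)_{x\in X}$ represent $S$.

For $y\in Y$ and $g\in C^*(Y)$ we have $g(y)=\sum_x\mu_y(x)\langle\nu_x,g\rangle$. Choose $g$ equal to $1$ at $y$ and equal to $0$ at all other points of the finite set $\bigcup\{\operatorname{supp}\nu_x:x\in\operatorname{supp}\mu_y\}$. This gives
$$\sum_{x\in X}\mu_y(x)\,\nu_x(y)=1\qquad(y\in Y).\tag{4}$$
Define
$$h(y)=\max\big(\{\|\mu_y\|\}\cup\{\|\nu_x\|:x\in\operatorname{supp}\mu_y\}\big).$$

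**Proposition 5.** *Suppose that every nonempty closed subset of $Y$ has a nonempty relatively open subset on which $h$ is bounded. If $X$ is hereditarily Baire (respectively, scattered), then so is $Y$.*

*Proof.* Suppose that $Y$ fails to have the property in question. We first choose a nonempty closed set $F\subseteq Y$.

- If the property is scatteredness, let $F$ be the closure of a nonempty crowded subset. Then $F$ is crowded.
- If it is the hereditary Baire property, some closed subspace of $Y$ has a nonempty relatively open meager subset $O$. Let $F=\overline O$. The set $O$ is meager in itself and is open and dense in $F$, so $F$ is meager in itself.

In both cases $\mathcal I_F$ fragments $X$, by Lemma 4.

Choose a nonempty relatively open $W\subseteq F$ and $M>0$ with $h\le M$ on $W$. Lemma 3, applied to $(\mu_y)_{y\in W}$, gives a nonempty open $V\subseteq W$ and $I\in\mathcal I_F$ such that $|\mu_y|(X\setminus I)<1/M$ for all $y\in V$.

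Since $V$ is open in $F$, the definition of $\mathcal I_F$ provides a point $y\in V\setminus\bigcup_{x\in I}\operatorname{supp}\nu_x$. Thus $\nu_x(y)=0$ for $x\in I$. Also $|\nu_x(y)|\le\|\nu_x\|\le M$ for $x\in\operatorname{supp}\mu_y$. By (4),
$$1=\sum_{x\notin I}\mu_y(x)\nu_x(y)\le M\,|\mu_y|(X\setminus I)<1,$$
a contradiction. ∎

**Proof of Theorem D(1).** By (3), applied to $T$ and to $S$, the function $h$ is bounded on $Y$. Apply Proposition 5. ∎

**Proof of the equivalence in Theorem A.** A real-valued lower semicontinuous function has closed sublevel sets, and countably many of them cover the space. So every hereditarily Baire space, and in particular every scattered space, is tame.

Conversely, let $Y$ be tame. By Proposition 5, it suffices to show that the function $h$ above is lower semicontinuous and is bounded on bounded sets.

For $t\in\mathbb R$, the set $G_t=\{x:\|\nu_x\|>t\}$ is open by Lemma 1. By the same lemma,
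$$\{y:h(y)>t\}=\{y:\|\mu_y\|>t\}\cup\{y:|\mu_y|(G_t)>0\}$$
is open. So $h$ is lower semicontinuous.

Let $B$ be bounded in $Y$. By (2) for $T$, the norms $\|\mu_y\|$, $y\in B$, are bounded, and $B'=\bigcup_{y\in B}\operatorname{supp}\mu_y$ is bounded in $X$. By (2) for $S$, the norms $\|\nu_x\|$, $x\in B'$, are bounded. Hence $h$ is bounded on $B$. ∎

## 5. Admissible spaces

A *$\pi$-base* is a family of nonempty open sets such that every nonempty open set contains one of them. The next lemma selects pairs of points because Theorem C needs them.

**Lemma 6.** *Let $Y$ be admissible, and let $F\subseteq Y$ be nonempty, closed and crowded. Let $\mathcal V_1\supseteq\mathcal V_2\supseteq\cdots$ be $\pi$-bases of $F$. Then there are sets $V_n\in\mathcal V_n$ and points $y_n,z_n\in V_n$ with $y_n\neq z_n$ such that $\{y_n,z_n:n\ge1\}$ is bounded in $Y$.*

*Proof.* Open sets and closures are taken in $F$. Every nonempty open set is infinite. We go through the four cases in the definition of admissibility.

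*Case (d).* Choose every $V_n$ inside the given bounded open set, and take any distinct $y_n,z_n\in V_n$.

*Case (c).* Let the open sets $O_n$ witness that some point is a $q$-point. We may assume that they decrease. Choose $V_n\in\mathcal V_n$ inside $O_n$, and distinct $y_n,z_n\in V_n$. The $k$-th term of any subsequence of $(y_n)$ or $(z_n)$ lies in $O_k$, so each such subsequence has a cluster point. Hence no continuous function is unbounded on either sequence.

*Case (b).* Let $p$ be a $W$-point. Run two plays simultaneously, with Player I following a winning strategy in each. Suppose Player I offers $O_n$ and $O_n'$ in round $n$. Choose $V_n\in\mathcal V_n$ inside $O_n\cap O_n'$, and distinct $y_n,z_n\in V_n$. Answer $y_n$ in the first play and $z_n$ in the second. Both sequences converge to $p$, so their terms form a bounded set.

*Case (a).* Fix $p\in F$. We use the following observation twice.

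> $(*)$ Suppose $A_n\subseteq F$, $p\notin\overline{A_n}$, $a_n\in\overline{A_n}$ and $a_n\to p$. Then there are $n_1<n_2<\cdots$ and $b_k\in A_{n_k}$ with $b_k\to p$.

Indeed, $p\in\overline{\bigcup_nA_n}$, so some sequence in $\bigcup_nA_n$ converges to $p$. Each $A_n$ contains only finitely many of its terms. A suitable subsequence proves $(*)$.

Since $p$ is not isolated, there are points $p_n\ne p$ with $p_n\to p$. Choose open sets $O_n\ni p_n$ with $p\notin\overline{O_n}$. The set $A_n=\bigcup\{V\in\mathcal V_n:V\subseteq O_n\}$ is dense in $O_n$. By $(*)$ we obtain points $y_k\to p$ and sets $V_k$ such that
$$y_k\in V_k\in\mathcal V_{n_k}\subseteq\mathcal V_k,\qquad p\notin\overline{V_k}.$$

As $F$ is crowded, $y_k\in\overline{V_k\setminus\{y_k\}}$. Apply $(*)$ to the sets $V_k\setminus\{y_k\}$. We obtain $k_1<k_2<\cdots$ and $z_j\in V_{k_j}\setminus\{y_{k_j}\}$ with $z_j\to p$. The sets $V_{k_j}\in\mathcal V_j$ and the points $y_{k_j},z_j$ are as required. ∎

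**End of the proof of Theorem A.** Let $Y$ be admissible, and let $h:Y\to[0,\infty)$ be any lower semicontinuous function that is bounded on bounded sets. Suppose that $h$ is unbounded on every nonempty relatively open subset of some nonempty closed set $F$. Then $F$ is crowded.

Let $\mathcal V_n$ consist of the nonempty relatively open subsets of $F$ on which $h>n$. By lower semicontinuity, these families form a decreasing sequence of $\pi$-bases of $F$. Lemma 6 gives a bounded set containing points $y_n$ with $h(y_n)>n$. This is a contradiction, so $Y$ is tame. ∎

The Corollary follows by applying Theorem A in both directions.

## 6. Surjections

**Lemma 7.** *Let $X$ be scattered, and let $(\mu_y)$ be a kernel from a space $F$ to $X$ with $\sup_y\|\mu_y\|<\infty$. For every $\varepsilon>0$, the nonempty open sets $V\subseteq F$ such that $\|\mu_y-\mu_z\|\le\varepsilon$ for all $y,z\in V$ form a $\pi$-base of $F$.*

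*Proof.* Let $W\subseteq F$ be nonempty and open, and put $\delta=\varepsilon/5$. The ideal of finite sets fragments $X$. By Lemma 3 there are a nonempty open $V_0\subseteq W$ and a finite $I\subseteq X$ with $|\mu_y|(X\setminus I)<\delta$ for all $y\in V_0$.

Extend each $\sigma\in\{-1,1\}^I$ to a continuous function $f_\sigma:X\to[-1,1]$. There are finitely many such $\sigma$, so there is a nonempty open $V\subseteq V_0$ with
$$|\langle\mu_y-\mu_z,f_\sigma\rangle|<\delta\qquad\text{for all }y,z\in V\text{ and all }\sigma .$$

Let $y,z\in V$ and $\lambda=\mu_y-\mu_z$. Then $|\lambda|(X\setminus I)<2\delta$. Choose $\sigma$ with $\sigma(x)\lambda(x)=|\lambda(x)|$ for $x\in I$. Then
$$|\lambda|(I)\le\langle\lambda,f_\sigma\rangle+|\lambda|(X\setminus I)<3\delta .$$
Hence $\|\lambda\|<5\delta=\varepsilon$. ∎

**Proof of Theorems C and D(2).** Let $(\mu_y)$ represent the surjection $T$. Suppose that $Y$ is not scattered, and let $F_0\subseteq Y$ be nonempty, closed and crowded. We claim that there are points $y_n\neq z_n$ in $Y$ such that

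- (α) $\|\mu_{y_n}-\mu_{z_n}\|\le1/n$ for all $n\ge1$;
- (β) every $f$ in the domain of $T$ is bounded on $B=\bigcup_n(\operatorname{supp}\mu_{y_n}\cup\operatorname{supp}\mu_{z_n})$.

In Theorem D(2), the norms $\|\mu_y\|$ are bounded by (3). Lemma 7, applied to the crowded space $F_0$, gives points satisfying (α). Condition (β) is automatic.

In Theorem C, the function $y\mapsto\|\mu_y\|$ is lower semicontinuous, and by (2) it is bounded on bounded sets. Since $Y$ is tame, this function is bounded on a nonempty relatively open $W\subseteq F_0$. By lower semicontinuity it is bounded on the crowded closed set $F=\overline W$. Let $\mathcal V_n$ be the $\pi$-base of $F$ described in Lemma 7 for $\varepsilon=1/n$. These families decrease. Lemma 6 gives points that satisfy (α) and form a bounded subset of $Y$. Then (β) follows from (2). This proves the claim.

Let $g\in C^*(Y)$, and choose $f$ with $Tf=g$. By (α) and (β), for every $n$,
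$$n\,|g(y_n)-g(z_n)|=n\,|\langle\mu_{y_n}-\mu_{z_n},f\rangle|\le\sup_B|f|<\infty .$$
By Lemma 2(i), the elements $n(\delta_{y_n}-\delta_{z_n})$ of $L(Y)$ are bounded in norm. But their norms equal $2n$, a contradiction. ∎

**Example 8.** For the hereditary Baire property, "factor" cannot be replaced by "continuous linear image" in Theorems A and D(1). Let $Q=\mathbb Q\cap[0,1]$, and put
$$X=[0,\omega_1]\times[0,1],\qquad Y=\big([0,\omega_1)\times[0,1]\big)\cup\big(\{\omega_1\}\times Q\big).$$

Let $g\in C(Y)$. For each $q\in Q$, the function $g(\cdot,q)$ is constant on $[\alpha_q,\omega_1]$ for some $\alpha_q<\omega_1$. Put $\alpha=\sup_q\alpha_q<\omega_1$. By continuity, $g(\beta,t)=g(\alpha,t)$ whenever $(\beta,t)\in Y$ and $\beta\ge\alpha$. Hence $g$ extends continuously over $X$.

So $Y$ is pseudocompact, and restriction maps $C_p(X)=C_p^*(X)$ onto $C_p(Y)=C_p^*(Y)$. The compact space $X$ is hereditarily Baire. The admissible space $Y$ is not, since $\{\omega_1\}\times Q$ is closed in $Y$.

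## 7. Proof of Theorem B

Let $\Sigma=\omega^{<\omega}$ be the set of finite sequences of nonnegative integers. For $s\in\Sigma$ and $n\in\omega$, write $sn$ for $s$ followed by $n$.

**The space $X$.** Let $X=\{x_s:s\in\Sigma\}$ be the topological sum of the point $x_\emptyset$ and the sets $K_s=\{x_{sn}:n\in\omega\}$, $s\in\Sigma$, where each $K_s$ is a convergent sequence with limit $x_{s0}$. Then $X$ is homeomorphic to $\omega\times(\omega+1)$, and so to the ordinal space $\omega^2$. It is scattered, hence hereditarily Baire.

**The space $Y$.** Let $Y=\{y_s:s\in\Sigma\}$. Declare $U\subseteq Y$ open if, whenever $y_s\in U$, we have $y_{sn}\in U$ for all but finitely many $n$. This is the space $S_\omega$ of Arhangel'skii and Franklin [AF]. Directly from the definition, $y_{sn}\to y_s$ as $n\to\infty$, and for a map $f$ from $Y$ to any space,
$$f\text{ is continuous}\iff f(y_{sn})\to f(y_s)\text{ for every }s\in\Sigma.\tag{5}$$
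We check the other properties of $Y$ that we need.

*$Y$ is Tychonoff.* Points are clearly closed. Let $U$ be open and $y_s\in U$. Put
$$V=\{y_t:\ s\subseteq t,\text{ and }y_r\in U\text{ whenever }s\subseteq r\subseteq t\},$$
where $\subseteq$ denotes the initial-segment relation. Then $y_s\in V\subseteq U$. If $y_t\in V$ and $y_{tn}\in U$, then $y_{tn}\in V$, so $V$ is open. If $y_t\notin V$, then $y_{tn}\in V$ is possible only when $tn=s$, so $Y\setminus V$ is open. Thus $Y$ has a base of clopen sets.

*$Y$ is sequential.* If $A$ is not closed, there is $y_s\notin A$ with $y_{sn}\in A$ for infinitely many $n$. These points converge to $y_s$.

*$Y$ is neither scattered nor Baire.* Every nonempty open set is infinite, so $Y$ is crowded. Being countable, it is meager in itself.

**The isomorphism.** Let $F(X)$ and $F(Y)$ be the free topological groups of $X$ and $Y$. Define $\varphi:X\to F(Y)$ by
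$$\varphi(x_\emptyset)=y_\emptyset,\qquad\varphi(x_{s0})=y_{s0},\qquad\varphi(x_{sn})=y_{s0}\,y_s^{-1}\,y_{sn}\quad(n\ge1).$$
For fixed $s$ we have $y_{sn}\to y_s$, so $\varphi(x_{sn})\to y_{s0}=\varphi(x_{s0})$. Thus $\varphi$ is continuous.

Define $\psi:Y\to F(X)$, by recursion on the length of the index, by
$$\psi(y_\emptyset)=x_\emptyset,\qquad\psi(y_{s0})=x_{s0},\qquad\psi(y_{sn})=\psi(y_s)\,x_{s0}^{-1}\,x_{sn}\quad(n\ge1).$$
For fixed $s$ we have $x_{sn}\to x_{s0}$, so $\psi(y_{sn})\to\psi(y_s)$. By (5), $\psi$ is continuous.

Extend both maps to continuous homomorphisms $\varphi:F(X)\to F(Y)$ and $\psi:F(Y)\to F(X)$. The two compositions clearly fix the generators with indices $\emptyset$ and $s0$. For $n\ge1$,
$$\psi\varphi(x_{sn})=x_{s0}\,\psi(y_s)^{-1}\,\psi(y_s)\,x_{s0}^{-1}\,x_{sn}=x_{sn}.$$
If $\varphi\psi(y_s)=y_s$, then for $n\ge1$,
$$\varphi\psi(y_{sn})=y_s\,y_{s0}^{-1}\,y_{s0}\,y_s^{-1}\,y_{sn}=y_{sn}.$$
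By induction on length, $\varphi\psi$ fixes every generator.

Hence $\varphi$ and $\psi$ are mutually inverse topological isomorphisms. So $X$ and $Y$ are $M$-equivalent, and therefore also $A$-equivalent and $l$-equivalent. The space $X$ is scattered and hereditarily Baire, while $Y$ has neither property. ∎

## References

[A] A. V. Arhangel'skii, *On linear homeomorphisms of function spaces*, Soviet Math. Dokl. 25 (1982), 852–855.

[AF] A. V. Arhangel'skii and S. P. Franklin, *Ordinal invariants for topological spaces*, Michigan Math. J. 15 (1968), 313–320.

[B1] J. Baars, *Function spaces on first countable paracompact spaces*, Bull. Polish Acad. Sci. Math. 42 (1994), 29–35.

[B2] J. Baars, *On the $l_p^*$-equivalence of metric spaces*, Topology Appl. 298 (2021), 107729.

[B3] J. Baars, *Linear equivalence of scattered metric spaces*, Canad. Math. Bull. 66 (2023), 1354–1367.

[BGP] J. Baars, J. de Groot and J. Pelant, *Function spaces of completely metrizable spaces*, Trans. Amer. Math. Soc. 340 (1993), 871–883.

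[ELV] A. E. Eysen, A. Leiderman and V. Valov, *Linear and uniformly continuous surjections between $C_p$-spaces over metrizable spaces*, Math. Slovaca (2025); arXiv:2408.01870.

[G] G. Gruenhage, *Infinite games and generalizations of first-countable spaces*, General Topology Appl. 6 (1976), 339–352.

[KL] J. Kąkol and A. Leiderman, *Basic properties of $X$ for which the space $C_p(X)$ is distinguished*, Proc. Amer. Math. Soc. Ser. B 8 (2021), 267–280.

[KK] M. Krupski and K. Kucharski, *On the $A$-invariance of the hereditary Baire property and related results*, arXiv:2608.11115.

[KKM] M. Krupski, K. Kucharski and W. Marciszewski, *Characterizing function spaces which have the property (B) of Banakh*, arXiv:2407.18618.

[LV] A. Leiderman and V. Valov, *On densely defined linear continuous operators between function spaces*, arXiv:2609.37271.

[N] I. Namioka, *Radon–Nikodým compact spaces and fragmentability*, Mathematika 34 (1987), 258–281.

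[O] O. Okunev, *A method for constructing examples of $M$-equivalent spaces*, Topology Appl. 36 (1990), 157–171; correction, 49 (1993), 191–192.

[R] N. K. Ribarska, *Internal characterization of fragmentable spaces*, Mathematika 34 (1987), 243–257.
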